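# A short proof of $\mathcal R$-boundedness for the Q-tensor resolvent problem in the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbera and Murata proved that the linearized Beris–Edwards system in the half-space has $\mathcal R$-bounded solution operators when the resolvent parameter is near the origin. We give a short proof that covers the whole sector at once. A substitution reduces the system to one equation $(I+K)w=w_0$. An energy estimate bounds $I+K$ from below on $L_2$. At each tangential frequency, $K$ is a reflected Fourier multiplier plus an operator of finite rank, so the $L_2$ bound yields an $\mathcal R$-bounded inverse on every $L_q$. No Lopatinski determinant is computed.

## 1. Introduction

Let $N\ge2$, $a>0$, $\beta\in\mathbb R$ and $\Omega=\{(x',t)\in\mathbb R^{N-1}\times\mathbb R: t>0\}$. Write $g|_0$ for the trace of $g$ at $t=0$. The Beris–Edwards model of nematic liquid crystals leads to the resolvent problem

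$$
\begin{cases}
\lambda u-\Delta u+\nabla p+\beta\operatorname{Div}(\Delta Q-aQ)=f,\quad \operatorname{div}u=0&\text{in }\Omega,\\
\lambda Q-\beta D(u)-\Delta Q+aQ=G&\text{in }\Omega,\\
u|_0=h|_0,\quad \partial_NQ|_0=H|_0 .
\end{cases}\tag{1}
$$

Here $D(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$ and $(\operatorname{Div}Q)_j=\sum_k\partial_kQ_{jk}$. The fields $Q,G,H$ take values in the space $\mathbb S_0$ of symmetric traceless matrices. All function spaces are complex. They are taken over $\Omega$ unless stated otherwise, and we usually omit their finite-dimensional targets.

Put $\Sigma_\epsilon=\{\lambda\ne0:|\arg\lambda|<\pi-\epsilon\}$, $\tau=\operatorname{Im}\lambda$, and

$$
\mathcal S_\lambda=(\nabla^2,\lambda^{1/2}\nabla,\lambda),\qquad
\mathcal T_\lambda=(\nabla^2,\lambda^{1/2}\nabla,\lambda,\lambda^{1/2},\nabla),
$$

$$
F_X=(f,\nabla G,\mathcal S_\lambda h,\mathcal S_\lambda H,\lambda^{1/2}H),\qquad
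F_Y=(f,\nabla G,G,\mathcal S_\lambda h,\mathcal T_\lambda H,H).
$$

Let $X_q$ and $Y_q$ be the full products of $L_q$ spaces in which these tuples lie.

A set of operators is *$\mathcal R$-bounded* if $\mathbb E\|\sum r_jT_jx_j\|\le C\,\mathbb E\|\sum r_jx_j\|$ for all finite choices of operators $T_j$ in the set and vectors $x_j$. Here the $r_j$ are independent random signs.

**Theorem.** *Let $1<q<\infty$, and let $\epsilon\in(0,\pi/2)$ satisfy $\tan\epsilon>|\beta|/\sqrt2$. There are holomorphic families*

$$
\mathcal A:\Sigma_\epsilon\to\mathcal L\big(X_q,H^2_q(\Omega)^N\big),\qquad
\mathcal B:\Sigma_\epsilon\to\mathcal L\big(Y_q,H^3_q(\Omega;\mathbb S_0)\big)
$$

*with the following properties.*

1. *Let $\lambda\in\Sigma_\epsilon$, $f\in L_q$, $G\in H^1_q$ and $h,H\in H^2_q$, with $h_N|_0=0$. Then (1) has a solution with $u\in H^2_q$, $Q\in H^3_q$ and $\nabla p\in L_q$, unique up to a constant in $p$. It is given by $u=\mathcal A(\lambda)F_X$ and $Q=\mathcal B(\lambda)F_Y$.*

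2. *For $\ell=0,1$, the sets*
$$
\{(\tau\partial_\tau)^\ell\mathcal S_\lambda\mathcal A(\lambda):\lambda\in\Sigma_\epsilon\}\subset\mathcal L(X_q,L_q),\qquad
\{(\tau\partial_\tau)^\ell\mathcal T_\lambda\mathcal B(\lambda):\lambda\in\Sigma_\epsilon\}\subset\mathcal L(Y_q,H^1_q)
$$
*are $\mathcal R$-bounded.*

### Previous results

Murata and Shibata [MS] treated the whole space for $\lambda$ away from the origin. Barbera and Murata treated the half-space, first for $|\lambda|>r>0$ in [BM1], and then in the main theorem of [BM2] for $|\lambda|\le c_0$, where $c_0=c_0(\epsilon,\beta,a)$ is small. The two ranges are combined in [BMS] to prove global well-posedness of the nonlinear problem.

The proof in [BM2] is the only earlier one that I know. It starts from the explicit solution of [BM1], which involves four characteristic roots. It bounds two boundary determinants from below by expansions in several frequency regions, and then estimates the solution formula term by term.

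### What is new

The contribution of this paper is the proof. Restricting the Theorem to $|\lambda|\le c_0$ gives the main theorem of [BM2], with the same data spaces and the same angle, for **every** $c_0$. The argument does not split the range of $\lambda$ or of the frequency. It uses no earlier result on (1) or on the Stokes system. The only substantial result quoted is the Marcinkiewicz–Lizorkin multiplier theorem.

The starting point is the second equation of (1), written as $\Delta Q-aQ=\lambda Q-\beta D(u)-G$. Since $\operatorname{Div}D(u)=\frac12\Delta u$ when $\operatorname{div}u=0$, the first equation becomes

$$
\lambda u-\nu\Delta u+\nabla p=f+\beta\operatorname{Div}G-\beta\lambda\operatorname{Div}Q,\qquad \nu=1+\beta^2/2. \tag{2}
$$

We take the right side of this Stokes equation as the unknown. Sections 2 and 3 collect elementary facts about the Neumann and Stokes problems. Section 4 reduces the Theorem to the invertibility of one operator, and Section 5 inverts it.

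Some ingredients have precedents. The substitution (2) and an energy identity appear in [BM1, §2.2], where they prove uniqueness for the Fourier-transformed system. Numerical range estimates underlie the $L_2$ theory of [HHW]. Lemma 2 is a form of the classical half-space Stokes theory [FS, DeHP]. Lemma 5 is an elementary analogue of spectral invariance in Boutet de Monvel's calculus [B, LS], and it uses the Sherman–Morrison–Woodbury formula.

## 2. Multipliers and reflections

Write $\Sigma=\Sigma_\epsilon$ and

$$
z=\lambda/\nu,\qquad b=\lambda+a,\qquad \sigma=\sin\epsilon,\qquad \rho=\frac{\beta^2}{2\nu\sigma^2}.
$$

The hypothesis $\tan\epsilon>|\beta|/\sqrt2$ says exactly that $\rho<1$. Constants in $\lesssim$ and $\simeq$ do not depend on $\lambda\in\Sigma$ or on the frequency $\xi=(\xi',\xi_N)$. By plane geometry,

$$
|\mu+s|\ge\sigma\max(|\mu|,s)\qquad(\mu\in\Sigma,\ s\ge0).\tag{3}
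$$

Throughout, $\zeta$ stands for $z$ or $b$, and $\omega_\zeta=(\zeta+|\xi'|^2)^{1/2}$. We have $\omega_\zeta^2\in\Sigma$ and $(\omega_\zeta+i\xi_N)(\omega_\zeta-i\xi_N)=\zeta+|\xi|^2$. So (3) gives

$$
|b|\simeq1+|\lambda|,\qquad
\operatorname{Re}\omega_\zeta\simeq|\omega_\zeta|\simeq|\zeta|^{1/2}+|\xi'|,\qquad
|\omega_\zeta\pm i\xi_N|\simeq|\zeta|^{1/2}+|\xi|.\tag{4}
$$

Call an operator family *good* if it is holomorphic and $\mathcal R$-bounded on $\Sigma$. Recall that $\mathcal R$-boundedness is preserved by sums, products, bounded scalar factors and averages [DHP, §3].

### Symbols

Let $\mathcal M$ be the algebra of functions $m(\lambda,\xi)$ on $\Sigma\times(\mathbb R\setminus\{0\})^N$ that are holomorphic in $\lambda$, smooth in $\xi$, and satisfy $|\xi^\alpha\partial_\xi^\alpha m|\le C_\alpha$ for all $\alpha$. A matrix belongs to $\mathcal M$, or to any class below, if its entries do. If a square matrix $m\in\mathcal M$ has a uniformly bounded inverse, then differentiating the inverse shows that $m^{-1}\in\mathcal M$.

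One rule covers all our explicit symbols. Call a nowhere vanishing function $g$ *tame* if $|\xi^\alpha\partial^\alpha_\xi g|\le C_\alpha|g|$ for all $\alpha$. The coordinates $\xi_j$ and the nonvanishing functions of $\lambda$ alone are tame. Products and real powers of tame functions are tame. So are sums with $|g_1+g_2|\gtrsim|g_1|+|g_2|$. By (3) and (4), the functions

$$
\lambda,\quad\zeta,\quad\xi_j,\quad|\xi|,\quad|\xi'|,\quad\zeta+|\xi|^2,\quad\omega_\zeta,\quad\omega_\zeta\pm i\xi_N
$$

are therefore tame. Hence *every bounded product of powers of these functions lies in $\mathcal M$.*

Write $\operatorname{Op}(m)=\mathcal F^{-1}m\mathcal F$. We use the following standard result; see [GW], [PS, §4.3] or [D, Theorem 3.28].

**Multiplier theorem.** *Suppose that a set of functions $m\in C^N((\mathbb R\setminus\{0\})^N)$ satisfies $|\xi^\alpha\partial^\alpha m|\le C$ for all $\alpha\in\{0,1\}^N$, with a common $C$. Then the operators $\operatorname{Op}(m)$ form an $\mathcal R$-bounded set on $L_q(\mathbb R^N)$ for $1<q<\infty$.*

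(Some sources assume smoothness across the coordinate hyperplanes. To reduce to that case, multiply $m$ by $\prod_j\chi(n\xi_j)$ and let $n\to\infty$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ outside $[-1,1]$.)

For $m\in\mathcal M$, the bounded family $\operatorname{Op}(m)$ is holomorphic when tested on Schwartz functions, and hence holomorphic in norm. Thus it is good.

### An algebra of good families

Let $e_+$ and $e_-$ be the even and odd extensions from $\Omega$ to $\mathbb R^N$, and let $r$ be restriction to $\Omega$. Define

$$
\mathfrak A=\text{the algebra generated by the families } r\operatorname{Op}(m)e_\pm,\quad m\in\mathcal M .
$$

Every element of $\mathfrak A$ is good on every $L_q$, $1<q<\infty$. By density, identities in $\mathfrak A$ need only be checked on $L_2$.

If $m\in\mathcal M$ does not depend on $\xi_N$, we also write $m$ for the corresponding multiplier in $x'$. Scalar multipliers of this kind belong to $\mathfrak A$ and commute with its elements. By a *kernel* we mean the kernel in the normal variables $t,s>0$, after Fourier transformation in $x'$.

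### Resolvents of the Laplacian

For vector fields put $ev=(e_+v',e_-v_N)$, so that $\nabla e_+F=e\nabla F$ for $F\in H^1_q$. Define

$$
R^\pm_\zeta=r(\zeta-\Delta)^{-1}e_\pm,\qquad
R_\zeta=r(\zeta-\Delta)^{-1}e,\qquad
J_\zeta=R^+_\zeta-R^-_\zeta .
$$

By reflection, $R_\zeta^+g$ is the unique $H^2_q$ solution of $(\zeta-\Delta)v=g$ with $\partial_Nv|_0=0$. Likewise $R^-_\zeta g$ is the unique one with $v|_0=0$. Directly from the definitions,

$$
\mathcal S_\zeta R^\pm_\zeta,\ \mathcal S_\zeta R_\zeta,\ \mathcal S_\zeta J_\zeta\in\mathfrak A,\qquad
\nabla R_\zeta^+F=R_\zeta\nabla F\quad(F\in H^1_q).\tag{5}
$$

The whole-space resolvent has kernel $e^{-\omega_\zeta|t-s|}/(2\omega_\zeta)$. So $J_\zeta$ has the rank-one kernel $\omega_\zeta^{-1}e^{-\omega_\zeta(t+s)}$. With $n_\zeta=(-i\xi'/\omega_\zeta,1)\in\mathcal M$, we have

$$
(\zeta-\Delta)J_\zeta=0,\qquad J_\zeta g|_0=R^+_\zeta g|_0,\qquad \nabla J_\zeta=-\omega_\zeta n_\zeta J_\zeta .\tag{6}
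$$

To handle boundary data $g\in H^2_q$, put $g^\sharp(x',t)=2g(x',t)-g(x',2t)$. Then $g^\sharp|_0=g|_0$ and $\partial_Ng^\sharp|_0=0$. Hence $R^+_\zeta(\zeta-\Delta)g^\sharp=g^\sharp$, and (6) gives

$$
J_zg_h|_0=h|_0,\quad J_bg_H|_0=H|_0,\qquad\text{where } g_h=(z-\Delta)h^\sharp,\quad g_H=(b-\Delta)H^\sharp.\tag{7}
$$

## 3. The two uncoupled problems

**Lemma 1.** *Let $F\in H^1_q$ and $H\in H^2_q$. The problem $(b-\Delta)Q=F$, $\partial_NQ|_0=H|_0$ has a unique solution in $H^3_q$, and*

$$
Q=R^+_bF-\omega_b^{-1}J_bg_H,\qquad \nabla Q=R_b\nabla F+n_bJ_bg_H .\tag{8}
$$

*Proof.* By (4), $\omega_b^{-1}\in\mathcal M$. Define $Q$ by the first formula. The second follows from (5) and (6), for any $g_H\in L_q$, and it shows that $Q\in H^3_q$. The equation and the boundary condition follow from (6) and (7). Uniqueness was noted above. ∎

For the Stokes problem, let $P(\xi)=I-\xi\otimes\xi/|\xi|^2$, and let $\mathbb P=r\operatorname{Op}(P)e$ be the Helmholtz projection. Both $\operatorname{Op}(P)$ and $(z-\Delta)^{-1}$ preserve the range of $e$, so $\mathbb PR_z=R_z\mathbb P$. Define

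$$
\Theta=\begin{pmatrix}I+\dfrac{\xi'\otimes\xi'}{|\xi'|\,\omega_z}&0\\[2mm]0&0\end{pmatrix}\in\mathcal M,\qquad
E=\mathbb P\Theta J_z,\qquad S=\mathbb PR_z-E\mathbb P .
$$

**Lemma 2.** *The operators $S$ and $E$ map $L_q$ to $H^2_q$, and $\mathcal S_\lambda S,\ \mathcal S_\lambda E\in\mathfrak A$. Let $w\in L_q$ and $h\in H^2_q$, with $h_N|_0=0$. Then the problem*

$$
(z-\Delta)u+\nabla\pi=w,\qquad\operatorname{div}u=0,\qquad u|_0=h|_0
$$

*has a unique solution $(u,\nabla\pi)\in H^2_q\times L_q$, and $u=Sw+Eg_h$.*

*Proof. Regularity.* Let $v\in H^2_q$ with $v_N|_0=0$. Then $ev\in H^1_q(\mathbb R^N)$ and $\operatorname{div}ev=e_+\operatorname{div}v\in H^1_q(\mathbb R^N)$. We have $\mathbb Pv=v-r\nabla\phi$, where

$$
\nabla^2\phi=\operatorname{Op}(\xi\otimes\xi/|\xi|^2)\,e_+\operatorname{div}v .
$$

This formula and $\nabla e_+=e\nabla$ show that $\mathbb Pv\in H^2_q$ and

$$
\nabla^j\mathbb Pv=T_j\nabla^jv\quad(j=0,1,2),\qquad\text{with fixed }T_j\in\mathfrak A.\tag{9}
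$$

Together with (5), this proves the first assertion. Moreover, $\mathbb Pv$ is divergence free, and its normal component has zero trace by oddness. Finally,

$$
(z-\Delta)\mathbb Pv+\nabla(z\phi-\operatorname{div}v)=(z-\Delta)v\quad\text{in }\Omega .
$$

*Existence.* The field $u=Sw+Eg_h$ equals $\mathbb Pv$ for $v=R_zw+\Theta J_z(g_h-\mathbb Pw)$. This $v$ satisfies $(z-\Delta)v=w$ and $v_N|_0=0$. So only the tangential boundary condition remains to be checked.

Write $A=|\xi'|$ and $\omega=\omega_z$. For $g\in L_2\cap L_q$, the tangential Fourier transform of $J_zg$ has the form $c\,e^{-\omega t}$. The Fourier transform of $e^{-\omega|t|}$ is $2\omega/(\omega^2+\xi_N^2)$, and

$$
\frac1{2\pi}\int_{\mathbb R}\frac{2\omega\,d\xi_N}{(\omega^2+\xi_N^2)(A^2+\xi_N^2)}=\frac1{A(A+\omega)} .
$$

So the transform of $(Eg)'|_0$ is

$$
\Big(I-\frac{\xi'\otimes\xi'}{A(A+\omega)}\Big)\Big(I+\frac{\xi'\otimes\xi'}{A\omega}\Big)c'=c'.
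$$

By density, $(Eg)'|_0=J_zg'|_0$ for all $g\in L_q$. Now (6) and (7) give

$$
u'|_0=R_z^+(\mathbb Pw)'|_0-J_z(\mathbb Pw)'|_0+J_zg_h'|_0=h'|_0 .
$$

*Uniqueness.* A divergence-free $H^1_q$ field with zero trace annihilates all gradients in $L_{q'}$, by a cut-off and Poincaré's inequality. Let $u$ solve the homogeneous problem, and let $\psi\in L_{q'}$. Using existence for the exponent $q'$, we get

$$
\int u\cdot\psi=\int u\cdot(z-\Delta)S\psi=\int(z-\Delta)u\cdot S\psi=0 .
$$

Hence $u=0$ and $\nabla\pi=0$. ∎

## 4. Reduction to one equation

Denote the right side of (2) by $\nu w$. By Lemmas 1 and 2, problem (1) is equivalent to the relations

$$
u=Sw+Eg_h,\qquad Q=R_b^+\big(G+\beta D(u)\big)-\omega_b^{-1}J_bg_H,\tag{10}
$$

together with $\nu w=f+\beta\operatorname{Div}G-\beta\lambda\operatorname{Div}Q$. Let $Q_0$ be the field that (10) gives for $w=0$. Substituting (10) into the last relation yields

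$$
(I+K)w=w_0,\tag{11}
$$

where

$$
K=\frac{\beta^2}{\nu}\big(\lambda^{1/2}\operatorname{Div}R_b^+\big)\big(\lambda^{1/2}DS\big),\qquad
\nu w_0=f+\beta\operatorname{Div}G-\beta\lambda\operatorname{Div}Q_0 .\tag{12}
$$

Both factors of $K$ lie in $\mathfrak A$, by (4), (5) and Lemma 2. In Section 5 we prove the following.

**Proposition.** *The family $I+K$ has a two-sided inverse in $\mathfrak A$.*

**Proof of the Theorem.** By the Proposition, (11) has a unique solution $w\in L_q$. So (1) has a unique solution. The field $Q$ is $\mathbb S_0$-valued because $G$, $H$ and $D(u)$ are. It remains to read (10) and (11) as formulas for operators on all of $X_q$ and $Y_q$.

*The data.* We have $\Delta g^\sharp=\Lambda\nabla^2g$ for a fixed bounded operator $\Lambda$ between $L_q$ spaces. Thus

$$
g_h=\nu^{-1}(\lambda h)^\sharp-\Lambda\nabla^2h,\qquad
\tfrac\lambda bg_H=(\lambda H)^\sharp-\tfrac\lambda b\Lambda\nabla^2H,\qquad
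g_H=(\lambda H+aH)^\sharp-\Lambda\nabla^2H .
$$

The first two right sides define good families on $X_q$. The third defines one on $Y_q$.

*The velocity.* By (8),

$$
\lambda\nabla Q_0=\lambda R_b\big(\nabla G+\beta\nabla D(Eg_h)\big)+n_b\,bJ_b\big(\tfrac\lambda bg_H\big).
$$

By (5) and Lemma 2, the right side is a good family applied to $F_X$. Since $\operatorname{Div}$ is a contraction of $\nabla$, the same holds for $w_0$. Define

$$
\mathcal A(\lambda)F_X=S(I+K)^{-1}w_0+Eg_h .
$$

Then $\mathcal S_\lambda\mathcal A$ is good, by Lemma 2 and the Proposition.

*The order parameter.* The entries of $F_X$ are among those of $F_Y$. The operator

$$
L(G_0,G_1)=r(1-\Delta)^{-1}(e_+G_0-\operatorname{div}eG_1),
$$

applied to each matrix entry, is bounded from $L_q$ to $H^1_q$. It satisfies $L(G,\nabla G)=G$.

Define $Q=\mathcal B(\lambda)F_Y$ by (10), with $u=\mathcal A(\lambda)F_X$ and with $G$ read as $L(G,\nabla G)$. By (8),

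$$
\mathcal S_b\nabla Q=\mathcal S_bR_b\big(\nabla G+\beta\nabla D(u)\big)+n_b\mathcal S_bJ_bg_H .
$$

Also, for $j=1,2$,

$$
\lambda^{j/2}Q=\frac{\lambda^{j/2}}b\big(bR_b^+G-\omega_b^{-1}bJ_bg_H\big)+\beta\,\frac{\lambda^{(j-1)/2}}b\,bR_b^+\big(\lambda^{1/2}D(u)\big).
$$

All these right sides are good families applied to $F_Y$. Since $|b|\simeq1+|\lambda|$, every entry of $\mathcal T_\lambda Q$ and $\nabla\mathcal T_\lambda Q$ is a bounded holomorphic multiple of an entry of the left sides. So $\mathcal T_\lambda\mathcal B$ is good from $Y_q$ to $H^1_q$.

To make $\mathcal B$ take values in $\mathbb S_0$ on all of $Y_q$, compose it with the pointwise projection onto $\mathbb S_0$. This does not change the solution of (1). As $\lambda\ne0$, the holomorphy of $\mathcal S_\lambda\mathcal A$ and $\mathcal T_\lambda\mathcal B$ implies that of $\mathcal A$ into $H^2_q$ and of $\mathcal B$ into $H^3_q$.

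*The case $\ell=1$.* Our formulas do not depend on $\epsilon$, and the hypothesis on $\epsilon$ is open. So $T=\mathcal S_\lambda\mathcal A$ and $T=\mathcal T_\lambda\mathcal B$ are good on $\Sigma_{\epsilon'}$ for some $\epsilon'<\epsilon$. With $\delta=\frac12\sin(\epsilon-\epsilon')$, Cauchy's formula gives

$$
\tau\partial_\tau T(\lambda)=\frac{i\tau}{\delta\lambda}\cdot\frac1{2\pi}\int_0^{2\pi}T(\lambda+\delta\lambda e^{i\theta})\,e^{-i\theta}\,d\theta\qquad(\lambda\in\Sigma_\epsilon).
$$

This is a bounded multiple of an average over an $\mathcal R$-bounded set. ∎

**Remark.** By (5), $\nabla R_b^+DS=R_b\nabla DS$, so $K\in\lambda\mathfrak A$. For small $|\lambda|$, a Neumann series therefore already gives an $\mathcal R$-bounded inverse of $I+K$. The radius obtained this way depends on $q$ and $N$, whereas the radius in [BM2] does not. The next section removes every restriction on $|\lambda|$.

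## 5. Proof of the Proposition

In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\Omega)$.

**Lemma 3 (energy estimate).** *We have $\|w\|\lesssim\|(I+K)w\|$ for all $w\in L_2$.*

*Proof.* Let $u=Sw$. This field is divergence free and has zero trace. Integration by parts gives $\|D(u)\|^2=\frac12\|\nabla u\|^2$ and

$$
(w,u)=z\|u\|^2+\|\nabla u\|^2,\qquad (Kw,u)=-\frac{\beta^2}\nu\big(\lambda R_b^+D(u),D(u)\big).
$$

By (3),

$$
|(w,u)|\ge\sigma\max\big(|z|\|u\|^2,\|\nabla u\|^2\big).
$$

By (3) and Plancherel's theorem for even functions, $\lambda R_b^+$ has norm at most $1/\sigma$ on $L_2$. Hence

$$
|(Kw,u)|\le\frac{\beta^2}{2\nu\sigma}\|\nabla u\|^2\le\rho\,|(w,u)| .
$$

It follows that

$$
(1-\rho)\,\sigma|z|^{1/2}\|u\|\,\|\nabla u\|\le(1-\rho)|(w,u)|\le\|(I+K)w\|\,\|u\| .
$$

Since $\rho<1$, this and (12) give $\|Kw\|\lesssim|\lambda|^{1/2}\|\nabla u\|\lesssim\|(I+K)w\|$. The triangle inequality finishes the proof. ∎

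Let $\Pi=2(z-\Delta')J_z\in\mathfrak A$, where $\Delta'$ is the Laplacian in $x'$. Its kernel is

$$
\varphi(t)\varphi(s),\qquad \varphi(t)=(2\omega_z)^{1/2}e^{-\omega_zt}.
$$

Since $\int_0^\infty\varphi^2\,dt=1$, it is a projection of rank one at each $\xi'$. Let $\mathfrak J$ be the ideal of finite sums $\sum X_i\Pi Y_i$ with $X_i,Y_i\in\mathfrak A$.

**Lemma 4 (structure of $K$).** *There is $K_0\in\mathfrak A$ such that $K-K_0\in\mathfrak J$ and $I+K_0$ is invertible in $\mathfrak A$.*

*Proof.* We first show that

$$
\lambda^{1/2}\nabla J_\zeta\in\mathfrak J\qquad(\zeta=z,b).\tag{13}
$$

Let $e_0=\frac12(e_++e_-)$ be extension by zero, and put

$$
V_\pm=r\operatorname{Op}\Big(\frac{\omega_z\pm i\xi_N}{\omega_\zeta\pm i\xi_N}\Big)e_0 .
$$

These symbols are bounded by (4), so $V_\pm\in\mathfrak A$. The Fourier transform of $1_{t>0}e^{-\omega t}$ is $(\omega+i\xi_N)^{-1}$. Hence, at fixed $\xi'$, the operator $V_+$ maps $e^{-\omega_zt}$ to $e^{-\omega_\zeta t}$, and $V_-$ is its transpose. So $V_+\Pi V_-$ has kernel $2\omega_ze^{-\omega_\zeta(t+s)}$. By (6),

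$$
\lambda^{1/2}\nabla J_\zeta=-\frac{\lambda^{1/2}}{2\omega_z}\,n_\zeta\,V_+\Pi V_- ,
$$

which proves (13). By (9), it also follows that $\lambda^{1/2}\nabla E\in\mathfrak J$.

Now define $K_0$ by making two changes in the formula (12) for $K$:

- replace $S=\mathbb PR_z-E\mathbb P$ by $\mathbb PR_z$;
- replace $R_b^+=R_b^-+J_b$ by $R_b^-$ on the matrix entries $(j,N)$ and $(N,j)$ with $j<N$.

Each factor of $K$ changes by an element of $\mathfrak J$, so $K-K_0\in\mathfrak J$.

We have $\mathbb PR_zw=rU$, where $U=(z-\Delta)^{-1}\operatorname{Op}(P)ew$ is divergence free. The entries $(j,N)$ and $(N,j)$ of $D(U)$ with $j<N$ are odd in $t$, and all other entries are even. Therefore

$$
K_0w=\frac{\beta^2\lambda}\nu\,r\operatorname{Div}(b-\Delta)^{-1}D(U)=-r\operatorname{Op}(kP)ew,
$$

where

$$
k=\frac{\beta^2}{2\nu}\cdot\frac{\lambda}{\lambda+a+|\xi|^2}\cdot\frac{|\xi|^2}{z+|\xi|^2}.
$$

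By (3), $|k|\le\rho<1$, so $(I-kP)^{-1}\in\mathcal M$. The multipliers $I-kP$ and $(I-kP)^{-1}$ preserve the range of $e$. Hence $r\operatorname{Op}((I-kP)^{-1})e$ is the inverse of $I+K_0$. ∎

**Lemma 5 (from $L_2$ to $L_q$).** *Let $Z\in\mathfrak J$ be a square matrix with $\|w\|\lesssim\|(I+Z)w\|$ for all $w\in L_2$. Then $I+Z$ is invertible in $\mathfrak A$.*

*Proof.* Write $Z=X\Pi Y$ with rectangular matrices $X,Y\in\mathfrak A$, where $\Pi$ acts on each of $n$ components.

At fixed $\xi'\in(\mathbb R\setminus\{0\})^{N-1}$, every $T\in\mathfrak A$ acts as an operator $T(\lambda,\xi')$ on $L_2(0,\infty)$. This operator is holomorphic in $\lambda$ and smooth in $\xi'$, and

$$
\|\xi'^\alpha\partial_{\xi'}^\alpha T(\lambda,\xi')\|_{\mathcal L(L_2(0,\infty))}\le C_\alpha .
$$

For the generators this is Plancherel's theorem in $t$. For products it follows from Leibniz's rule.

Next, $\xi'^\alpha\partial^\alpha_{\xi'}\varphi$ is $\varphi$ times a polynomial in $\omega_zt$ with bounded coefficients. So (4) gives

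$$
\|\xi'^\alpha\partial_{\xi'}^\alpha\varphi\|_{L_2(0,\infty)}\le C_\alpha,\qquad\|\varphi\|_{L_2(0,\infty)}\simeq1 .
$$

Consequently the $n\times n$ matrix

$$
m(\lambda,\xi')=\int_0^\infty\varphi\;(YX)(\lambda,\xi')\varphi\;dt
$$

belongs to $\mathcal M$. By its definition, $\Pi YX\Pi=m\Pi$.

Let $\psi=\Pi\psi\in L_2(\Omega)^n$, and put $\eta=(I+m)\psi=\psi+\Pi YX\psi$. Then $(I+Z)X\psi=X\eta$, so the hypothesis gives $\|X\psi\|\lesssim\|\eta\|$. Since $\psi=\eta-\Pi YX\psi$, we obtain

$$
\|\psi\|\lesssim\|(I+m)\psi\| .
$$

Take $\psi$ with tangential Fourier transform $c(\xi')\varphi(t)$, where $c\in L_2(\mathbb R^{N-1})^n$ is arbitrary. Then $\|c\|_{L_2}\lesssim\|(I+m)c\|_{L_2}$. As $m$ is continuous in $\xi'$, localizing $c$ gives

$$
|v|\lesssim|(I+m(\lambda,\xi'))v|\qquad(v\in\mathbb C^n).
$$

So the square matrix $I+m$ has a uniformly bounded inverse, and $(I+m)^{-1}\in\mathcal M$. Using $\Pi YX\Pi=m\Pi$, multiplication on either side now verifies

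$$
(I+X\Pi Y)^{-1}=I-X(I+m)^{-1}\Pi Y\in\mathfrak A .\qquad∎
$$

**Proof of the Proposition.** By Lemma 4,

$$
I+K=(I+K_0)(I+Z),\qquad Z=(I+K_0)^{-1}(K-K_0)\in\mathfrak J,
$$

and the first factor is invertible in $\mathfrak A$. Since $I+K_0$ is uniformly bounded on $L_2$, Lemma 3 gives $\|w\|\lesssim\|(I+Z)w\|$. By Lemma 5, the second factor is also invertible in $\mathfrak A$. ∎

This completes the proof of the Theorem. The pressure estimate $\|\nabla p\|_{L_q}\lesssim\|F_X\|_{X_q}$ also follows, because $\nabla p=\nu w-\lambda u+\nu\Delta u$.
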